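\documentclass{article}

\title{A short proof of the Kubilius model for sieve-theoretic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ma}{\mathcal{M}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\newcommand{\Geom}{\mathrm{Geom}}

\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Gorodetsky's total variation bound in the Kubilius model for general sequences. No sieve theorem is quoted. We iterate Buchstab's identity and stop by a rule under which the leftover terms are controlled by probabilities of disjoint events. The resulting inequality is slightly stronger than the original and has explicit constants.
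\end{abstract}

\section{Introduction and history}
Write $\nu_p(n)$ for the multiplicity of the prime $p$ in the factorization of $n$. For random variables $X,Y$ with values in a countable set $\Omega$, we measure the difference between their laws by
\begin{equation}\label{eq:dtv}
\dtv(X,Y):=\sup_{U\subseteq\Omega}|\PP(X\in U)-\PP(Y\in U)|=\sum_{w\in\Omega}\max\{\PP(X=w)-\PP(Y=w),0\}.
\end{equation}
The second equality holds because the supremum is attained at the set of $w$ with a positive summand.

\subsection{The classical case}\label{sec:classical}
Let $2\le y\le x$ and $u:=\log x/\log y$, and let $N_x$ be uniformly distributed on $\NN\cap[1,x]$. Kubilius \cite{Kubilius} compared the exponents $\nu_p(N_x)$ with independent variables $\Geom_p$ satisfying $\PP(\Geom_p\ge i)=p^{-i}$ for integers $i\ge0$. He proved that
\[ K(x,y):=\dtv((\nu_p(N_x))_{p\le y},(\Geom_p)_{p\le y})\]
decays at least exponentially in $u$. Work of Barban and Vinogradov \cite{BV} led to faster decay, and Elliott \cite[pp.~119--123]{Elliott} gave the bound $K(x,y)\ll u^{-u/8}+x^{-1/15}$. By complex-analytic methods, Tenenbaum \cite{Tenenbaum} obtained precise estimates, which imply
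\begin{equation}\label{eq:ten}
K(x,y)\ll_{\varepsilon}u^{-u}+x^{-1+\varepsilon}.
\end{equation}

\subsection{Elliott's and Ford's results}
Elliott \cite[pp.~129--132]{Elliott} treated the indicators $\mathbf{1}_{p\mid A}$ for any random integer $A$ whose divisibility probabilities $\PP(d\mid A)$ are close to a multiplicative function. His theorem covers polynomial values at integers and at primes, but loses a constant factor in the exponent of $u^{-u}$. For shifted primes, Ford \cite[Theorem 1]{FordShifted} proved the bound $\ll_{\theta,B}u^{-\theta u}+(\log x)^{-B}$ for a fixed shift, any $B>0$, and any $\theta>0$ below the level of distribution of the primes to smooth moduli.

\subsection{Gorodetsky's theorem}\label{sec:gor}
Gorodetsky \cite{Gorodetsky} reached Ford's precision in Elliott's generality. The following notation is used throughout. Let $y\ge2$, let $\Pa$ be a set of primes not exceeding $y$, and let $\langle\Pa\rangle$ consist of the positive integers whose prime factors all lie in $\Pa$. Let $g\colon\NN\to[0,1]$ be multiplicative and supported on $\langle\Pa\rangle$. Assume that for each $p\in\Pa$ the sequence $(g(p^i))_{i\ge0}$ is nonincreasing and tends to $0$. Take independent variables $(G_p)_{p\in\Pa}$ with
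\[\PP(G_p=i)=g(p^i)-g(p^{i+1})\quad(i\ge0),\qquad\text{and put}\quad G:=\prod_{p\in\Pa}p^{G_p}.\]
Then $\PP(G_p\ge i)=g(p^i)$, so $\PP(d\mid G)=g(d)$ for all $d$. In particular $\PP(G=d)=0$ if $g(d)=0$. If $g(d)\neq0$, then
\begin{equation}\label{eq:atom}
\PP(G=d)=g(d)\prod_{p\in\Pa}(1-h_d(p)),\qquad h_d(p):=\frac{g(pd)}{g(d)}=\frac{g(p^{\nu_p(d)+1})}{g(p^{\nu_p(d)})}.
\end{equation}

\begin{thm}[{\cite[Theorem 2.3]{Gorodetsky}}]\label{thm:gor}
Let $x\ge y$ and let $A$ be a random element of $\NN\cap[1,x]$. Assume that $\kappa\ge0$ and $B>0$ satisfy
\begin{equation}\label{eq:dim}
\prod_{a\le p\le b}(1-h_d(p))^{-1}\le\left(\frac{\log b}{\log a}\right)^{\kappa}\exp\left(\frac{B}{\log a}\right)\qquad(2\le a\le b\le y)
\end{equation}
whenever $\PP(G=d)>0$. Let $T>0$ and $S\ge Ty$, and put $u_d:=\log(S/d)/\log y$. Then
\[\dtv((\nu_p(A))_{p\in\Pa},(G_p)_{p\in\Pa})\ll_{\kappa,B}D_1+D_2,\]
where
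\begin{align*}
D_1&=\sum_{d>T}\PP(G=d)+\sum_{d\le T}\PP(G=d)f(u_d),\\
D_2&=\sum_{\substack{d\le S\\ d\in\langle\Pa\rangle}}|\PP(d\mid A)-g(d)|\Big(2^{\omega(d)}+\mathbf{1}_{g(d)\ne0}\prod_{p\in\Pa}(1+h_d(p))\Big),
\end{align*}
and $f(t)=\exp(-t\log t+t\log\log\log\max\{t,100\}+C_{\kappa,B}t)$ with $C_{\kappa,B}$ large enough.
\end{thm}

\subsection*{Conventions}
Implied constants depend only on the parameters shown as subscripts. We write $\mu$ for the M\"obius function, $\omega(m)$ for the number of distinct prime factors of $m$, and $P^-(m)$ for the least of them, with $P^-(1):=\infty$. In \S\S\ref{sec:stop}--\ref{sec:proof} all primes belong to $\Pa$.

\section{Main result}
We prove a slightly sharper form of Theorem \ref{thm:gor} from first principles. Informally, the triple logarithm in $f$ and the product in $D_2$ can both be deleted, and the implied constant can be taken to be $1$. We first record what this gives in the setting of \S\ref{sec:classical}.

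\begin{cor}\label{cor:classical}
For $\varepsilon\in(0,1)$ and $2\le y\le x$ we have $K(x,y)\ll_{\varepsilon}u^{-u}e^{O_{\varepsilon}(u)}+x^{-1+\varepsilon}$.
\end{cor}

This is weaker than \eqref{eq:ten}, but sharper than \cite[Eq.~(2.2)]{Gorodetsky}, whose first term is $u^{-u(1-\varepsilon)}$. The general statement is as follows.

\begin{thm}\label{thm:main}
Suppose we are given:
\begin{itemize}
\item a random variable $A$ with values in $\NN$;
\item $y$, $\Pa$, $g$ and $G$ as in \S\ref{sec:gor};
\item a number $\lambda>0$ such that, whenever $\PP(G=d)>0$,
\begin{equation}\label{eq:weakdim}
\prod_{a\le p\le y}(1-h_d(p))^{-1}\le\left(\frac{3\log y}{\log a}\right)^{\lambda}\qquad(2\le a\le y).
\end{equation}
\end{itemize}
Put $C:=6\lambda+2$. Define $F(t):=1$ for $t\le e^C$ and $F(t):=(e^C/t)^t$ for $t>e^C$. Then for every $S>0$, with $u_d:=\log(S/d)/\log y$,
\begin{equation}\label{eq:main}
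\dtv((\nu_p(A))_{p\in\Pa},(G_p)_{p\in\Pa})\le\sum_{d}\PP(G=d)F(u_d)+\sum_{\substack{q\le S\\ q\in\langle\Pa\rangle}}2^{\omega(q)}|\PP(q\mid A)-g(q)|.
\end{equation}
\end{thm}

\subsection{Deduction of Theorem \ref{thm:gor}}
Since $e^{B/\log a}\le3^{2B}$ for $a\ge2$, the case $b=y$ of \eqref{eq:dim} gives \eqref{eq:weakdim} with $\lambda=\kappa+2B$. Take any $C_{\kappa,B}\ge6\kappa+12B+2$. For $d\le T$ we have $u_d\ge1$, so $F(u_d)\le(e^C/u_d)^{u_d}\le f(u_d)$. For $d>T$ we use $F\le1$. Hence the first sum in \eqref{eq:main} is at most $D_1$. The second is at most $D_2$, term by term. \qed

\subsection{Remark on the proof of Theorem \ref{thm:main}}
The proof in \cite{Gorodetsky} conditions $A$ on the event $d\mid A$ and estimates from both sides the probability that $A/d$ has no prime factor in $\Pa$. It imports two results from Ford's notes \cite[Theorems 3.6 and 2.4]{FordSieve}: a fundamental lemma for large $u_d$ and an upper bound sieve for small $u_d$. Both rest on the Brun--Hooley sieve \cite{Hooley,FH}, which partitions the primes into blocks and truncates inclusion--exclusion in each block. Further estimates then undo the conditioning.

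Our argument uses no conditioning, no upper bound sieve and no partition of the primes. Its only lemma is proved in \S\ref{sec:stop} by summing one geometric series and adding up the probabilities of disjoint events.

Several ingredients are borrowed. We follow \cite{Gorodetsky} in starting from the one-sided sum in \eqref{eq:dtv}, a device traced there to Elliott \cite[pp.~123--126]{Elliott} and Ford \cite[Ch.~4]{FordAnatomy}. Giving each $d$ its own level $S/d$ is Ford's idea \cite{FordShifted}. Iterating Buchstab's identity and stopping only at even depth is the standard way to build a combinatorial lower bound sieve, and goes back in substance to Brun; see \cite[Ch.~2]{HR} and \cite[Ch.~6]{FI}. Sieve errors of size $t^{-(1+o(1))t}$ are classical too. The disjointness argument is the one behind Kraft's inequality \cite{Kraft} and Ville's maximal inequality \cite{Ville}. What we add is the rule \eqref{eq:stop}, which is chosen so that this argument bounds the whole sieve error in one step, and its direct application to the difference between the laws of $G$ and $A$.

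\section{A stopping rule}\label{sec:stop}
Let $\lambda$, $C$ and $F$ be as in Theorem \ref{thm:main}. Let $h\colon\Pa\to[0,1)$ satisfy
\begin{equation}\label{eq:W}
W(a):=\prod_{p\ge a}(1-h(p))^{-1}\le\left(\frac{3\log y}{\log a}\right)^{\lambda}\qquad(2\le a\le y).
\end{equation}
Fix $t>e^C$ and put $k:=t-Ct/\log t$, so that $k>0$ and $F(t)=t^{-k}$.

We write a squarefree $m\in\langle\Pa\rangle$ as $m=p_1\cdots p_n$ with $p_1>\dots>p_n$, and set $h(m):=h(p_1)\cdots h(p_n)$. Call an index $j\in\{1,\dots,n\}$ a \textit{stop} of $m$ if
\begin{equation}\label{eq:stop}
j\text{ is even}\qquad\text{and}\qquad W(p_j)^{t+1}\le t^{j-k}.
\end{equation}
Let $\Ma$ be the set of such $m$ having no stop; it contains $1$. Let $\partial\Ma$ be the set of such $m$ having exactly one stop, at the last index $j=n$. Both sets are finite.

\begin{lem}\label{lem:stop}
Every $m\in\Ma$ satisfies $m\le y^t$, and
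\begin{equation}\label{eq:boundary}
\sum_{m\in\partial\Ma}h(m)W(P^-(m))\le F(t).
\end{equation}
\end{lem}

\begin{proof}
Let $m=p_1\cdots p_n\in\Ma$ and put $c:=\log t/(\lambda(t+1))$. For even $j$ the inequality in \eqref{eq:stop} fails, so \eqref{eq:W} gives $\log p_j/\log y\le3e^{-c(j-k)}$. As the $p_j$ decrease, $\log p_j/\log y\le3e^{-c(j-1-k)}$ for all $2\le j\le n$. We use this for $j>k+1$, and $p_j\le y$ for $j\le k+1$, to get
\[\frac{\log m}{\log y}\le k+1+\frac{3}{1-e^{-c}}\le k+4+\frac3c\le k+\frac{(2+6\lambda)t}{\log t}=t.\]
Here we used $e^c-1\ge c$, and then $t/\log t\ge2$ and $t+1\le2t$.

For \eqref{eq:boundary}, form a random subset of $\Pa$ by omitting each $p$ independently with probability $(1-h(p))^t$. For $m=p_1\cdots p_n\in\partial\Ma$, let $L_m$ be the event that the $n$ largest elements of this subset are $p_1,\dots,p_n$. Then
\[\PP(L_m)=W(p_n)^{-t}\prod_{p\mid m}\big((1-h(p))^{-t}-1\big)\ge W(p_n)^{-t}\,t^nh(m)\ge t^kh(m)W(p_n).\]
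The first inequality holds since $(1-v)^{-t}\ge e^{tv}\ge1+tv$ for $v\in[0,1)$, and the second is \eqref{eq:stop} with $j=n$.

The events $L_m$ are pairwise disjoint. Indeed, if two of them occurred, one list of primes would be a proper initial segment of the other, and the longer list would have two stops. Thus $\sum_{m\in\partial\Ma}\PP(L_m)\le1$, which gives \eqref{eq:boundary}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Replacing $A$ by $\prod_{p\in\Pa}p^{\nu_p(A)}$ changes neither side of \eqref{eq:main}, so we assume $A\in\langle\Pa\rangle$. By unique factorization the left-hand side of \eqref{eq:main} is $\dtv(G,A)$. Put $r(q):=\PP(q\mid G)-\PP(q\mid A)$. It suffices to prove that every $d\in\langle\Pa\rangle$ satisfies
\begin{equation}\label{eq:goal}
\PP(G=d)-\PP(A=d)\le\PP(G=d)F(u_d)+\sum_{\substack{m\le S/d\\ m\in\langle\Pa\rangle}}\mu^2(m)|r(dm)|.
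\end{equation}
Indeed, the right-hand side is nonnegative, so by \eqref{eq:dtv} its sum over $d$ bounds $\dtv(G,A)$. That sum is the right-hand side of \eqref{eq:main}, because each $q$ has $2^{\omega(q)}$ factorizations $q=dm$ with $m$ squarefree.

Inequality \eqref{eq:goal} is trivial if $\PP(G=d)=0$ or $F(u_d)=1$. Otherwise \eqref{eq:atom} and \eqref{eq:weakdim} let us apply \S\ref{sec:stop} with $h=h_d$ and $t=u_d>e^C$. For squarefree $m\in\langle\Pa\rangle$ define
\[\Ea_m:=\{d\ell:\ \ell\in\langle\Pa\rangle,\ m\mid\ell,\ P^-(\ell)=P^-(m)\},\qquad\delta(m):=\PP(G\in\Ea_m)-\PP(A\in\Ea_m).\]
Since $\Ea_1=\{d\}$, the left-hand side of \eqref{eq:goal} is $\delta(1)$. Sorting the multiples $d\ell$ of $dm$ by the value of $P^-(\ell)$ gives Buchstab's identity
\begin{equation}\label{eq:buchstab}
\delta(m)+\sum_{p<P^-(m)}\delta(mp)=r(dm).
\end{equation}
Multiply \eqref{eq:buchstab} by $\mu(m)$ and sum over $m\in\Ma$. The products $mp$ run exactly once through $(\Ma\setminus\{1\})\cup\partial\Ma$, and $\delta(mp)$ has coefficient $\mu(m)=-\mu(mp)$. So the terms indexed by $\Ma\setminus\{1\}$ cancel. As $\mu=1$ on $\partial\Ma$, we are left with
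\begin{equation}\label{eq:iterated}
\delta(1)=\sum_{m\in\partial\Ma}\delta(m)+\sum_{m\in\Ma}\mu(m)r(dm).
\end{equation}
By Lemma \ref{lem:stop}, each $m\in\Ma$ is at most $y^t=S/d$. The second sum in \eqref{eq:iterated} is therefore at most the sum in \eqref{eq:goal}.

Now let $m\in\partial\Ma$. The event $G\in\Ea_m$ says that $G_p=\nu_p(d)$ for $p<P^-(m)$ and $G_p\ge\nu_p(dm)$ for $p\ge P^-(m)$. By independence and \eqref{eq:atom},
\[\delta(m)\le\PP(G\in\Ea_m)=g(d)h(m)\prod_{p<P^-(m)}(1-h(p))=\PP(G=d)\,h(m)W(P^-(m)).\]
By \eqref{eq:boundary}, the first sum in \eqref{eq:iterated} is at most $\PP(G=d)F(u_d)$. This proves \eqref{eq:goal}, and with it Theorems \ref{thm:main} and \ref{thm:gor}. \qed

\section{Proof of Corollary \ref{cor:classical}}
In Theorem \ref{thm:main} take $A=N_x$ and $S=x/y$, let $\Pa$ contain every prime up to $y$, and let $g(d)=1/d$ on $\langle\Pa\rangle$. Mertens' estimates give \eqref{eq:weakdim} with an absolute $\lambda$. Let $0\le\sigma\le1-\varepsilon/2$ and $z:=y^{\sigma}$. By convexity $p^{\sigma}-1\le z\log p/\log y$ for $p\le y$, so
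\[M:=\EE\,G^{\sigma}=\prod_{p\le y}\frac{1-p^{-1}}{1-p^{\sigma-1}}=\prod_{p\le y}\left(1+\frac{p^{\sigma}-1}{p-p^{\sigma}}\right)\le\exp\bigg(O_{\varepsilon}\bigg(\frac{z}{\log y}\sum_{p\le y}\frac{\log p}{p}\bigg)\bigg)=e^{O_{\varepsilon}(z)}.\]
In both ranges of the definition of $F$, the inequality $v\le e^v$ gives $F(t)\le z^{-t}\exp(e^Cz)$. As $z^{-u_d}=(d/S)^{\sigma}$, the first sum in \eqref{eq:main} is at most $e^{O(z)}S^{-\sigma}M$. Since $|\PP(q\mid N_x)-1/q|\le2/x$, the second is at most
\[\frac2x\sum_{q\in\langle\Pa\rangle}2^{\omega(q)}\left(\frac Sq\right)^{1-\sigma}\le\frac{2S^{-\sigma}}{y}\prod_{p\le y}(1-p^{\sigma-1})^{-2}\ll\frac{(\log y)^2}{y}S^{-\sigma}M^2.\]
As $S^{-\sigma}=zx^{-\sigma}$, we obtain $K(x,y)\le x^{-\sigma}e^{O_{\varepsilon}(z)}$.

Choose $\sigma$ so that $z=\min\{u,y^{1-\varepsilon/2}\}$. If $z=u$, the bound reads $u^{-u}e^{O_{\varepsilon}(u)}$. Otherwise $x^{-\sigma}=x^{-1+\varepsilon/2}$, and $z\log z\le u\log y=\log x$ shows that $e^{O_{\varepsilon}(z)}\ll_{\varepsilon}x^{\varepsilon/2}$. \qed

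\end{document}
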